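\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Win}{\mathbb W}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Kn}{K_{\mathrm{num}}}
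\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\wt}{wt}

\title{The vertical wall as a derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth, projective surface over $\C$, and let $v$ be a class of positive rank. We prove that crossing the vertical Bridgeland wall for $v$ is a derived equivalence in the following sense. The duality $E\mapsto E^\vee$ of vector bundles extends to an equivalence between the derived categories of the derived stacks of torsion-free sheaves of classes $v$ and $v^\vee$, and likewise for $\mu$-semistable sheaves. Nothing is assumed about $X$, about $v$, or about the singularities of the moduli stacks. The same method gives a McKay correspondence for moduli of sheaves of any rank, and derived invariance under reflections in $(-2)$-curves.
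\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The purpose of this paper is to compare the moduli spaces on the two sides of the vertical Bridgeland wall on an arbitrary smooth, projective surface $X$ over $\C$. We show that they have equivalent derived categories, and we prove by the same method a McKay correspondence for moduli of sheaves.

\subsection*{Classical background}
The moduli space of $\mu$-stable bundles of class $v$ on $X$ has two standard compactifications. The Gieseker space $M(v)$ adds torsion-free sheaves, while the Uhlenbeck space \cite{Li} adds bundles together with zero-cycles. The operation $E\mapsto E^\vee$ makes sense for points of the Uhlenbeck space. It does not make sense for points of the Gieseker space, because the derived dual of a torsion-free sheaf is usually a complex.

Bridgeland stability accounts for these complexes. In the half-plane of stability conditions attached to a polarization, the Gieseker chamber is bounded by a vertical wall, and the duals of sheaves appear on its other side \cite{LQ,Mar}. Tajakka \cite{Taj} showed that the moduli space $M^\si(v)$ on the wall is projective and is in bijection with the Uhlenbeck space. He asked what birational surgery takes place across the wall.

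\subsection*{Flops and derived categories}
When the rank and degree are coprime, the rank is at least $3$, and the discriminant is large, the surgery is a flop. Bondal--Orlov \cite{BO} and Kawamata \cite{Kaw} conjecture that a flop of smooth varieties induces a derived equivalence. However, on a general surface the Gieseker spaces can be singular, nonreduced, or of the wrong dimension, and they carry no symplectic form. Without coprimality, the stack of $\mu$-semistable sheaves need not even have a good moduli space. We show that the equivalence holds regardless, provided that the moduli stacks are given their natural derived structure.

\subsection*{Statement of results}
Let $\fT(v)$ be the derived stack of all torsion-free sheaves of class $v\in\Kn(X)$. Given a polarization $H$, let $\fM^\mu(v)\subset\fT(v)$ be the open substack of $\mu$-semistable sheaves. Our first result combines Theorem \ref{duality} and Proposition \ref{flop}.

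\begin{thm}\label{mainA}
Let $X$ be a smooth, projective surface over $\C$, and let $v$ be a class of rank $r>0$.
\begin{enumerate}[(a)]
\item There is an equivalence
\[ D^b(\fT(v))\simeq D^b(\fT(v^\vee)) \]
that preserves perfect complexes and is induced by $E\mapsto E^\vee$ over the locus of vector bundles. For every polarization it induces an equivalence $D^b(\fM^\mu(v))\simeq D^b(\fM^\mu(v^\vee))$.
\item If $r$ and $H\cdot c_1(v)$ are coprime, the derived Gieseker moduli schemes of $v$ and $v^\vee$ are derived equivalent, with or without fixed determinant.
\item If in addition the determinant is fixed, $r\ge3$, and the discriminant is large, then these schemes are ordinary normal varieties, related by a flop over $M^\si(v)$.
\end{enumerate}
\end{thm}

The second result, Theorem \ref{mckay}, treats two other operations that take sheaves to complexes.

\begin{thm}\label{mainB}
Let $X$ and $v$ be as above.
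\begin{enumerate}[(a)]
\item Suppose that $X$ is the minimal resolution of a projective surface with Du Val singularities. Let $\mathcal X$ be the associated smooth orbifold, and let $\Psi\colon D^b(X)\to D^b(\mathcal X)$ be the McKay equivalence. Then
\[ D^b(\fT_X(v))\simeq D^b(\fT_{\mathcal X}(\Psi v)). \]
\item If $C\subset X$ is a $(-2)$-curve and $s_C$ is the reflection $c_1\mapsto c_1+(c_1\cdot C)C$ fixing $\rk$ and $\mathrm{ch}_2$, then $D^b(\fT(v))\simeq D^b(\fT(s_Cv))$.
\end{enumerate}
\end{thm}

Both results follow from Theorem \ref{general}, a window theorem for what we call \emph{crepant walls}. The idea is as follows. Near a point such as $F\oplus\Oh_p^{\oplus n}[-1]$, we present the stack on the wall using only the factor $\mathrm{GL}_n$ of the automorphism group. The obstructions to deforming $F$ can be very complicated, but $\mathrm{GL}_n$ acts trivially on them. Koszul duality turns this presentation into a Landau--Ginzburg model on a self-dual representation, to which the theorem of Halpern-Leistner and Sam \cite{HLS} applies. The vanishing of one $\Ext^2$ group shows that the semistable loci of this model compute the derived categories we want.

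It remains to glue. We describe the local windows by a condition on weights of Koszul homology that does not depend on the chart. Properness of Quot schemes then provides enough charts for descent, so that no good moduli space or boundedness is needed.

\subsection*{Relation to previous work}
Projectivity of Bridgeland moduli spaces, the subject of \cite{Taj}, has now been proved in great generality by Nuer, Tajakka, and Tirabassi \cite{NTT1}. In \cite{NTT2} they realize many walls on surfaces of Kodaira dimension $0$ as vertical walls on twisted partners. For derived categories, the closest results are the following.
\begin{itemize}
\item The linear models of our theorems are the equivalences between quiver varieties due to Kaledin \cite{Kal} and to Halpern-Leistner and Sam \cite{HLS}, the latter building on \cite{SVdB}. These include framed sheaves on the plane, whose enumerative wall-crossing was studied by Ohkawa \cite{Ohk}.
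\item Halpern-Leistner \cite{HL2} proved that birational smooth moduli spaces on a K3 surface are derived equivalent. Ballard \cite{Bal} treated change of polarization in rank $2$ on rational surfaces.
\item Toda \cite{Tod} proved window theorems for the Donaldson--Thomas categories of quasi-smooth stacks with good moduli spaces; see also \cite{BPT}. These categories are in general different from the derived categories of the moduli spaces on $X$.
\end{itemize}
We claim no originality for combining magic windows with Koszul duality, which we take from \cite{HLS,HL2,Tod}. Our window is modeled on the intrinsic windows of \cite{Tod}, and the vanishing used in Lemma \ref{critical} is the weight hypothesis of \cite{HL2}. We expect that the coprime case could also be extracted from those works. Our contribution is the window theorem for a part of the automorphism group, without a good moduli space, and the resulting equivalences for all surfaces and all classes.

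The results have limits. They do not settle the conjecture of \cite{BO,Kaw} for general flops or general walls. We claim no equivalence for the classical truncations when these have the wrong dimension, or for the Gieseker-semistable stacks when strictly $\mu$-semistable sheaves exist.

\subsection*{Open questions}
\begin{itemize}
\item Is there a geometric description of the kernel of the equivalence in Theorem \ref{mainA}?
\item Does the Gieseker space carry a tilting bundle relative to $M^\si(v)$, generalizing the Procesi bundle on the Hilbert scheme?
\end{itemize}

\section{Crepant walls}
In this section we isolate the properties of the vertical wall that the proof uses, and we state the general theorem.

\subsection{Moduli of complexes}
Points are $\C$-points, and $K$ is the canonical bundle of $X$. For a derived stack, $D^b$ denotes the stable $\infty$-category of complexes with coherent cohomology that are locally bounded. It satisfies smooth descent.

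The objects of $D^b(X)$ without negative self-extensions form a derived algebraic stack with affine diagonal, locally of finite type, with tangent complex $\RHom(E,E)[1]$ \cite{Lie,TV}. It is quasi-smooth where $\Ext^{>2}(E,E)=0$. In positive rank we may \textbf{fix the determinant} by pulling back along a point $B\Gm$ of the derived Picard stack. This replaces $\Ext^1$ and $\Ext^2$ by their trace-free parts \cite{STV}. Everything before Section \ref{sec:mckay} applies to both versions.

Let $\Theta=[\mathbb A^1/\Gm]$. By the Rees construction, a map from $\Theta$ to this stack is a filtered complex. The point $1$ maps to the underlying complex and $0$ maps to the associated graded. Our sign convention is that subobjects have larger weights. A map from $\Theta$ to a quotient stack $[Z/G]$ is given by a point $z$ and a cocharacter $\la$ such that $\lim_{t\to0}\la(t)z$ exists.

\subsection{Definition and first properties}
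Let $\sA\subset D^b(X)$ be the heart of a bounded t-structure with $\sA\otimes K=\sA$, and let $\sS\subset\sA$ be a strictly full subcategory. Let $\fP$ be an open substack of the stack of complexes of a class $v$ of positive rank, and assume that its points lie in $\sA$. By Serre duality, $\Ext^i$ between objects of $\sA$ vanishes unless $0\le i\le2$. In particular $\fP$ is quasi-smooth.

We call an exact sequence
\[ 0\to E'\to E\to E''\to0 \]
in $\sA$ \textbf{elementary} if $E\in\fP$ and one of $E'$, $E''$ is a nonzero object of $\sS$.

\begin{defn}\label{wall}
The pair $(\fP,\sS)$ is a \textbf{crepant wall} if the following hold.
\begin{enumerate}[(W1)]
\item The category $\sS$ is closed under kernels, cokernels and extensions, and $\sS\otimes K=\sS$. Its objects satisfy $\rk S=0$ and $K\cdot c_1(S)=0$. There is a homomorphism $\deg\colon\Kn(X)\to\Z$ that is positive on nonzero objects of $\sS$.
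\item For $E\in\fP$ and $S\in\sS$, the image of any morphism $S\to E$ or $E\to S$ lies in $\sS$. So does any direct summand of $E$ with the numerical class of an object of $\sS$.
\item For every elementary sequence, $E'\oplus E''\in\fP$.
\item The classical stack of elementary sequences is representable and proper over the classical truncation of $\fP$.
\end{enumerate}
The two \textbf{sides} of the wall are
\[ \fP_+=\{E\mid\Hom(E,\sS)=0\},\qquad \fP_-=\{E\mid\Hom(\sS,E)=0\}. \]
They are open by (W2) and (W4).
\end{defn}

Fix a crepant wall. An elementary sequence defines a map $\Theta\to\fP$, which we call an \textbf{elementary degeneration}. Here $(E',E'')$ receives the weights $(1,0)$ if $E'\in\sS$, and $(0,-1)$ if $E''\in\sS$.

By (W1), $\sS$ is an abelian category of finite length. We call $E\in\fP$ \textbf{polystable} if
\[ E=F\oplus\bigoplus_j S_j\otimes N_j,\qquad \Hom(F,\sS)=\Hom(\sS,F)=0, \]
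where the $S_j$ are distinct simple objects of $\sS$ and the $N_j$ are vector spaces. No stability is required of $F$. We put $G_E=\prod_j\mathrm{GL}(N_j)$, so that $\Aut(E)=\Aut(F)\times G_E$.

\begin{lem}\label{maximal}
Let $E\in\fP$.
\begin{enumerate}[(i)]
\item If $E\notin\fP_+$ (resp.\ $E\notin\fP_-$), there is an elementary sequence with $E''\in\sS$ (resp.\ $E'\in\sS$) such that $\Ext^2(E'',E')=0$.
\item A finite chain of elementary degenerations takes $E$ to a polystable object.
\end{enumerate}
\end{lem}
\begin{proof}
By (W4), the quotients of $E$ lying in $\sS$ have bounded degree. Take one, $E''$, of maximal degree, with kernel $E'$. A nonzero map from $E'$ to an object of $\sS$ would have image in $\sS$ by (W2) and (W3), and would produce a larger quotient of $E$. Hence $\Hom(E',\sS)=0$, and
\[ \Ext^2(E'',E')=\Hom(E',E''\otimes K)^\vee=0. \]
The argument for subobjects is the same. This proves (i).

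For (ii), first degenerate $E$ to $E'\oplus E''$ as above. Let $S\subset E'$ be a subobject in $\sS$ of maximal degree, and degenerate further to $S\oplus F\oplus E''$ with $F=E'/S$. Then $\Hom(F,\sS)=\Hom(\sS,F)=0$. Finally, split off the simple factors of $S\oplus E''$ one at a time.
\end{proof}

\begin{lem}\label{symmetric}
Let $E$ be polystable. Up to a trivial summand, the representation $\Ext^1(E,E)\oplus\Ext^2(E,E)^\vee$ of $G_E$ is
\[ \bigoplus_j(N_j\oplus N_j^\vee)^{\oplus b_j}\oplus\bigoplus_{i,j}\Hom(N_i,N_j)^{\oplus a_{ij}}, \]
where $a_{ij}=a_{ji}$ and $a_{jj}\ge1$.
\end{lem}
\begin{proof}
By Riemann--Roch and (W1), $\chi(-,S)=\chi(S,-)$ for $S\in\sS$. By Serre duality, $\Ext^2(F,S_j)=\Ext^2(S_j,F)=0$. Thus $\Ext^1(F,S_j)$ and $\Ext^1(S_j,F)$ have the same dimension $b_j$. Next,
\begin{align*}
a_{ij}&=\ext^1(S_i,S_j)+\ext^2(S_j,S_i)\\
&=\delta_{ij}-\chi(S_i,S_j)+\ext^2(S_i,S_j)+\ext^2(S_j,S_i)
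\end{align*}
is symmetric. Since $K\cdot c_1(S_j)=0$, the number $\chi(S_j,S_j)=-c_1(S_j)^2$ is even, so $a_{jj}$ is odd.
\end{proof}

\subsection{The general theorem}
We prove the theorem for a class of stacks over $\fP$ that is large enough for descent.

\begin{defn}
A smooth, separated, representable morphism $\fV\to\fP$ is \textbf{saturated} if the following hold.
\begin{enumerate}[(S1)]
\item For every point $y$ of $\fV$, every elementary degeneration of its image lifts to a map $\Theta\to\fV$ sending $1$ to $y$.
\item For every polystable $E$, the group $G_E$ acts trivially on the fiber of $\fV$ over $E$.
\end{enumerate}
We write $\fV_\pm$ for the preimage of $\fP_\pm$.
\end{defn}

An open substack is saturated if and only if it is closed under elementary degenerations. We call a point $y\in\fV$ polystable if its image $E$ is, and then $G_E\subset\Aut(y)$ by (S2). The lifts in (S1) are unique by separatedness. It follows that if $\fV_1\to\fV$ and $\fV_2\to\fV$ are smooth $\fP$-morphisms between saturated stacks, then $\fV_1\times_\fV\fV_2$ is saturated.

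\begin{thm}\label{general}
Let $(\fP,\sS)$ be a crepant wall. For every saturated $\fV\to\fP$ there is a full subcategory $\Win(\fV)\subset D^b(\fV)$ such that both restriction functors
\[ D^b(\fV_+)\longleftarrow\Win(\fV)\longrightarrow D^b(\fV_-) \]
are equivalences. The resulting equivalence $D^b(\fV_+)\simeq D^b(\fV_-)$ is the identity over $\fV_+\cap\fV_-$, preserves perfect complexes, and commutes with pullback along smooth $\fP$-morphisms of saturated stacks.
\end{thm}

\section{Local models}
In this section we cover a saturated stack by saturated quotient stacks, and we compare the two sides of the wall with semistable loci in the sense of GIT.

\subsection{Charts}
Suppose that a reductive group acts on an affine scheme with a fixed point $a$. By \textbf{shrinking} we mean passing to the nonvanishing locus of an invariant function that is nonzero at $a$. Every invariant neighborhood of $a$ contains such an open set. An equivariant map $A\to V$ is \textbf{strongly \'etale} if it is the base change of an \'etale map of affine quotients.

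\begin{prop}\label{chart}
Let $\fV$ be saturated, let $y\in\fV$ be a polystable point over $E$, and put $G=G_E$. There exist representations $V$ and $W$ of $G$, an affine $G$-scheme $A$ with a fixed point $a$, a strongly \'etale map $(A,a)\to(V,0)$, an equivariant map $s\colon A\to W$ with derived zero locus $Z\ni a$, and a smooth affine morphism
\[ \fU=[Z/G]\to\fV \]
sending $a$ to $y$ and inducing the inclusion $G\subset\Aut(y)$, with the following properties.
\begin{enumerate}[(a)]
\item Up to trivial summands, $V$ is $\Ext^1(E,E)$ and $W$ is $\Ext^2(E,E)$.
\item The relative tangent bundle of $\fU\to\fP$ is trivial on the classical truncation of $\fU$.
\item If a cocharacter $\la$ of $G$ fixes $z\in Z$, then the $\la$-weight spaces of the corresponding object $E_z$ have the same numerical classes as those of $E$.
\item The stack $\fU$ is saturated.
\end{enumerate}
\end{prop}
We call $\fU$ a \textbf{chart} at $y$. The properties persist under shrinking.

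\begin{proof}
We use \cite[Theorem 1.2]{AHR}. Given a point $y$ of a stack locally of finite type with affine diagonal and a reductive subgroup $G\subset\Aut(y)$, it provides a smooth affine morphism from a quotient of an affine $G$-scheme, such that the preimage of $B\Aut(y)$ is $BG$. Apply this to the classical truncation of $\fV$. Quasi-coherent sheaves on the quotient have no higher cohomology. Hence the morphism and the $G$-torsor extend over the derived structure of $\fV$, giving a smooth affine morphism $[Z/G]\to\fV$ with $Z$ affine and quasi-smooth.

After shrinking, embed $Z$ equivariantly in a smooth affine $A$ with the same tangent space $V$ at $a$. Lift $W^\vee=H^{-1}(\mathbb L_Z|_a)$ equivariantly to $\pi_0$ of the fiber of $\Oh_A\to\Oh_Z$. The resulting map from the Koszul algebra to $\Oh_Z$ is an equivalence near $a$. By Luna's fundamental lemma, an equivariant map $A\to V$ inducing the identity on tangent spaces is strongly \'etale after shrinking.

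The relative tangent space of $\fU\to\fV$ at $a$ is $\mathrm{Lie}(\Aut(y))/\fg$. It is a trivial representation, since $G$ is a direct factor of $\Aut(y)$. The relative tangent space of $\fV\to\fP$ is trivial by (S2). This gives (a). An equivariant vector bundle becomes isomorphic, after shrinking, to the constant bundle on its fiber at $a$. This gives (b). Let $\sE$ be the universal complex. For each $u$ in a basis of $\Kn(X)$, represent $R\Gamma(X,\sE\otimes u)$ by a finite complex of equivariant bundles, and shrink so that these are constant. Then its $\la$-character is the same at $z$ as at $a$, which gives (c).

For (d) we work with classical truncations. The stacks of maps from $\Theta$ are algebraic \cite{HL1}. Consider
\[ \Map(\Theta,\fU)\to\Map(\Theta,\fP)\times_\fP\fU, \]
where the fiber product uses evaluation at $1$. Its relative tangent complex at $\gamma$ is the fiber of
\[ R\Gamma(\Theta,\gamma^*T_{\fU/\fP})\to T_{\fU/\fP}|_{\gamma(1)}, \]
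which vanishes by (b). So the morphism is \'etale, and the pairs of a point of $\fU$ and an elementary degeneration that fails to lift form a closed set. By (W4) its image in $\fU$ is closed. This image misses $a$, because every elementary sequence of the polystable object $E$ is split by a cocharacter of $G$. After shrinking, (S1) holds.

Finally, let $E_1$ be any polystable object, and let $B$ be the fiber of $\fU$ over it, a smooth separated space. Let $\la$ be a cocharacter of $G_{E_1}$ with weights $0$ and $1$. By (S1), every $b\in B$ has a limit $b_0$ under $\la$. By (b), $\la$ acts trivially on $T_{b_0}B$, hence on a neighborhood of $b_0$. Thus $b=b_0$. Such cocharacters generate $G_{E_1}$, and (S2) follows.
\end{proof}

By Lemma \ref{maximal}(ii) and (S1), every point of $\fV$ specializes to a polystable point. Therefore any choice of charts at all the polystable points gives a smooth cover of $\fV$.

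\subsection{Semistable loci}
Fix a chart, and consider the character
\[ \theta=\bigotimes_j(\det N_j)^{\deg S_j}. \]
If a cocharacter $\la$ fixes $z\in Z$ and decomposes $E_z$ as $\bigoplus_wE_w$, then Proposition \ref{chart}(c) shows that its pairing with $\theta$ is
\begin{equation}\label{theta}
\theta(\la)=\sum_w w\deg E_w.
\end{equation}
For an affine $G$-scheme $B$, let $B_\pm$ be the open set of points $b$ such that $\pm\theta(\la)\ge0$ whenever $\lim_{t\to0}\la(t)b$ exists. Put
\[ Y=A\times W^\vee,\qquad \phi(z,\xi)=\xi(s(z)). \]
Clearly $A_\pm\times W^\vee\subset Y_\pm$. The next lemma says that the difference contains no critical point of $\phi$.

\begin{lem}\label{critical}
We have $\fU_\pm=[Z_\pm/G]$. Every critical point of $\phi$ in $Y_\pm$ lies in $A_\pm\times W^\vee$.
\end{lem}
\begin{proof}
We treat the sign $+$; the other case is symmetric. Suppose $z\in Z$ has a limit $z_0$ under $\la$ with $\theta(\la)<0$. Then $E_z$ is filtered with associated graded $E_{z_0}=\bigoplus E_w$. By Proposition \ref{chart}(c) and (W2), $E_w\in\sS$ for $w\ne0$. By \eqref{theta} the lowest weight is negative, so $E_z$ has a nonzero quotient in $\sS$, and $E_z\notin\fP_+$.

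Conversely, suppose $E_z\notin\fP_+$. Take the sequence of Lemma \ref{maximal}(i) and lift its degeneration to the chart. We obtain a cocharacter $\la$ and a limit $z_0$ with $E_{z_0}=E'\oplus E''$, of weights $0$ and $-1$. Then $\theta(\la)=-\deg E''<0$, so $z\notin Z_+$. This proves the first claim.

Let $(z,\xi)$ be a critical point with $z\notin A_+$. This means that $s(z)=0$ and $\xi\circ ds_z=0$. Choose $\la$ and $z_0$ as in the last paragraph. The \'etale map $A\to V$ lets us view the differentials of $s$ as maps $V\to W$. The cokernel of $ds_{z_0}$ is the obstruction space of $E'\oplus E''$, and its positive weight part is $\Ext^2(E'',E')=0$. So $ds_{z_0}$ maps $V^{\la>0}$ onto $W^{\la>0}$. Since
\[ \lim_{t\to0}\la(t)\,ds_z\,\la(t)^{-1}=ds_{z_0}, \]
the same holds for $ds_z$. Hence $\xi$ vanishes on $W^{\la>0}$, so it has only nonnegative weights. Thus $(z,\xi)$ has a limit under $\la$ and does not lie in $Y_+$.
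\end{proof}

\section{The window category}
In this section we define $\Win(\fV)$ and study it on a chart.

\subsection{Weights of a coherent complex}
The derived fiber of a coherent complex at a singular point is usually unbounded, so we measure weights using Koszul homology. Let $y\in\fV$ be a polystable point over $E$, and let $\la$ be a cocharacter of $G_E$. Choose a derived affine scheme $\Spec R$ with a $\Gm$-action and a fixed point $z$, together with a smooth morphism $[\Spec R/\Gm]\to\fV$ that restricts to $(y,\la)$ on $[z/\Gm]$. A chart provides such a choice.

Choose homogeneous elements $x=(x_1,\dots,x_k)$ of $\pi_0R$ that generate the maximal ideal of the local ring at $z$. For $M\in D^b(\fV)$, let $H(x;M)$ be the stalk at $z$ of the Koszul homology of the pullback of $M$. It is a finite-dimensional representation of $\Gm$. Define
\begin{align*}
w_+(M)&=\max\wt H(x;M)-\max\wt H(x;R),\\
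w_-(M)&=\min\wt H(x;M)-\min\wt H(x;R),
\end{align*}
with $w_\pm(M)=\mp\infty$ if $H(x;M)=0$.

\begin{lem}\label{weights}
The numbers $w_\pm(M)$ depend only on $M$, $y$ and $\la$. They are unchanged by pullback along smooth $\fP$-morphisms of saturated stacks.
\end{lem}
\begin{proof}
The maximal ideal annihilates $H(x;M)$. Adjoining to $x$ an element of this ideal of weight $m$ therefore replaces the set of weights $I$ by $I\cup(I+m)$. The same happens for $R$, so $w_\pm$ does not depend on $x$.

Let $(\Spec R',z')\to(\Spec R,z)$ be smooth and equivariant. Complete $x$ by homogeneous elements $x'$ that are regular parameters of the fiber at $z'$. By flatness, $H(x,x';M\otimes_RR')=H(x;M)$. Finally, any two choices of $R$ are dominated by a third, obtained from the fiber product over $\fV\times B\Gm$.
\end{proof}

Write $E=\bigoplus_wE_w$ for the weight decomposition. Define $\theta(\la)$ by \eqref{theta}, and put
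\[ n(\la)=-\sum_{w<w'}(w'-w)\,\chi(E_w,E_{w'}). \]
This is the signed sum of the positive weights of the tangent complex of $\fP$ at $E$.

\begin{defn}
Fix an irrational number $\delta$. The \textbf{window} $\Win(\fV)$ consists of those $M\in D^b(\fV)$ such that, for every polystable point $y$ and every cocharacter $\la$ as above,
\begin{equation}\label{window}
w_-(M)\ge\delta\theta(\la)-\tfrac12n(\la),\qquad w_+(M)\le\delta\theta(\la)+\tfrac12n(\la).
\end{equation}
\end{defn}

By Lemma \ref{weights}, the window is preserved by smooth pullback between saturated stacks, and membership can be checked on a saturated smooth cover.

\subsection{Magic windows}
For a representation $N$ and a cocharacter $\la$, let $N^+(\la)$ be the sum of the positive $\la$-weights of $N$, and put $N^-(\la)=(N^\vee)^+(\la)$. We need the following case of \cite[Theorem 1.2, Proposition 2.1]{HLS}.

\begin{thm}[Halpern-Leistner--Sam]\label{magic}
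Let $U$ be a self-dual representation of a connected reductive group $G$, whose weights span the real character space of a maximal torus. Put
\[ \eta(\la)=U^+(\la)-\fg^+(\la),\qquad \nabla=\{\chi\mid |\chi(\la)|\le\tfrac12\eta(\la)\text{ for all }\la\}. \]
Let $\epsilon$ be a real character of $G$ such that the boundary of $\epsilon+\nabla$ contains no lattice point, and let $\Omega$ be the sum of the irreducible representations with all weights in $\epsilon+\nabla$. Let $\ell$ be a character of $G$ lying on no hyperplane spanned by weights of $U$. Then restriction identifies the subcategory of $D^b([U/G])$ generated by $\Oh\otimes\Omega$ with $D^b([U^{\mathrm{ss}}(\ell)/G])$.
\end{thm}

On a chart, we take
\[ U=V\oplus W^\vee,\qquad \epsilon=\delta\theta-\tfrac12\det W, \]
and define $\eta$, $\nabla$ and $\Omega$ as in the theorem.

\begin{lem}\label{tilting}
The bundle $\Oh\otimes\Omega$ is a tilting generator on $[Y_\pm/G]$. Its endomorphism algebra $\Lambda$ there is the same as on $[Y/G]$.
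\end{lem}
\begin{proof}
The map $Y\to U$ is strongly \'etale, so by flat base change it suffices to prove this for $U$. By Lemma \ref{symmetric}, $U$ is self-dual. In standard coordinates its nonzero weights have the form $\pm e_k$ or $e_k-e_l$, and they include all roots. If a set of such weights does not span, it is annihilated by the indicator vector $\la$ of a nonempty set of coordinates. Every such $\la$ has $\theta(\la)>0$, so $\epsilon(\la)$ is irrational.

If the weights of $U$ do not span, such a $\la$ acts trivially on $U$ and has $\eta(\la)=0$. Then $U_\pm$ is empty and $\Omega=0$, and the claim holds.

Suppose that they span. The normal to any hyperplane spanned by weights is an indicator vector, so $\pm\theta$ lies on no such hyperplane. The function $\eta$ is linear on the chambers cut out by the weights, so $\nabla$ is defined by the inequalities for these normals. As $\epsilon$ is irrational on them, the boundary of $\epsilon+\nabla$ has no lattice point. Now apply Theorem \ref{magic}.
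\end{proof}

\subsection{Koszul duality}
Give the fiber coordinates of $Y=A\times W^\vee$ cohomological degree $2$. For a $G$-invariant conic open subset $Y'\subset Y$, let $\MF(Y')$ be the derived category of graded $G$-equivariant coherent factorizations of $\phi$. Its objects are graded sheaves with an operator $d$ of degree $1$ such that $d^2=\phi$. We use two standard facts; see \cite{Isik,Hir} and \cite[Chapter 2]{Tod}.
\begin{enumerate}[(F1)]
\item For every invariant open $A'\subset A$ there is an equivalence
\[ \kappa\colon D^b([(Z\cap A')/G])\to\MF(A'\times W^\vee), \]
compatible with restriction. It sends a dg module $M$ over the Koszul algebra $\Oh_A\otimes\bigwedge W^\vee$ to $M\otimes\Sym(W[-2])$, with operator $d_M+\sum_k\omega_k^\vee\otimes\omega_k$ for a basis $\omega_k$ of $W$.
\item Restriction of factorizations to an invariant conic open set that contains the critical locus is an equivalence.
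\end{enumerate}
Together with Lemma \ref{critical}, these identify the restriction $D^b(\fU)\to D^b(\fU_\pm)$ with the restriction $\MF(Y)\to\MF(Y_\pm)$. Note also that the restriction of $\kappa(M)$ to $A\times\{0\}$ is $i_*M$, where $i\colon Z\to A$ is the inclusion.

Call a factorization on $Y$ an \textbf{$\Omega$-factorization} if its underlying sheaf is a summand of a finite sum of shifts of $\Oh\otimes\Omega$. The passage from a tilting bundle to factorizations goes back to Segal \cite{Seg}; we include the argument.

\begin{lem}\label{factorizations}
Restriction is an equivalence from the full subcategory of $\Omega$-factorizations in $\MF(Y)$ to $\MF(Y_\pm)$.
\end{lem}
\begin{proof}
Morphisms between locally free factorizations are computed by the invariant derived sections of their Hom complex. So Lemma \ref{tilting} gives full faithfulness. In particular the essential image is closed under cones.

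Let $\sF\in\MF(Y_\pm)$. The GIT quotient of $Y_\pm$ is projective over an affine scheme; let $\Oh(1)$ be its polarization. For $m\gg0$, the Koszul complex on homogeneous generating sections of $\Oh(m)$ expresses $\sF$ as an iterated cone of shifts of the $\sF(km)$ with $k\ge1$. By Serre vanishing we may therefore assume that $\Ext^{>0}(\Oh\otimes\Omega,\sF)=0$ for the underlying sheaf.

Then $N=\Hom(\Oh\otimes\Omega,\sF)$ is a finitely generated graded $\Lambda$-module with an operator of square $\phi$, and $N\otimes^{\mathbf L}_\Lambda(\Oh\otimes\Omega)=\sF$. It has finite projective dimension because $[Y_\pm/G]$ is smooth. Any factorization over $\Lambda$ is a quotient of a free one, obtained by freely adjoining $d$ to a set of generators. So $N$ has a finite resolution by factorizations with projective underlying modules. Tensoring with $\Oh\otimes\Omega$ resolves $\sF$ by restrictions of $\Omega$-factorizations.
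\end{proof}

\subsection{The window on a chart}
\begin{prop}\label{local}
Let $\fU$ be a chart.
\begin{enumerate}[(i)]
\item Every object of $D^b(\fU_\pm)$ is the restriction of an object of $\Win(\fU)$.
\item Given $M,N\in\Win(\fU)$, after shrinking we have
\[ \RHom_\fU(M,N)\xrightarrow{\sim}\RHom_{\fU_\pm}(M,N). \]
\end{enumerate}
\end{prop}
\begin{proof}
We first rewrite \eqref{window}. Let $z\in Z$ be polystable, and let $\la$ be a cocharacter of $G_{E_z}$. By (S2), it is a cocharacter of $G$ fixing $z$. Take for $x$ a homogeneous regular system of parameters of $A$ at $z$. Then
\[ H(x;M)=H^*(i_*M\otimes^{\mathbf L}_{\Oh_A}\C(z)),\qquad H(x;\Oh_Z)=\textstyle\bigwedge W^\vee. \]
The extreme weights of the second space are $-W^+$ and $W^-$, where we omit $\la$ from the notation. The tangent complex of $\fU$ at $z$ is $\fg\to V\to W$. Using Proposition \ref{chart}(b), we get
\[ n=V^+-W^+-\fg^+,\quad \eta=V^++W^--\fg^+,\quad \epsilon=\delta\theta-\tfrac12(W^+-W^-). \]
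Hence
\[ \delta\theta+\tfrac12n+W^-=\epsilon+\tfrac12\eta,\qquad \delta\theta-\tfrac12n-W^+=\epsilon-\tfrac12\eta. \]
So \eqref{window} says exactly that
\begin{equation}\label{rewritten}
\wt_\la H^*(i_*M\otimes^{\mathbf L}\C(z))\subset[\epsilon(\la)-\tfrac12\eta(\la),\ \epsilon(\la)+\tfrac12\eta(\la)].
\end{equation}

For (i), Lemma \ref{factorizations} gives an extension $M$ such that $\kappa(M)$ is an $\Omega$-factorization. Restricting to $A\times\{0\}$, we see that $i_*M$ is a finite complex of summands of sums of $\Oh_A\otimes\Omega$. This implies \eqref{rewritten} for all $z$ and $\la$.

For (ii), it suffices by Lemma \ref{factorizations} to show that $\kappa(M)$ is isomorphic to an $\Omega$-factorization after shrinking. Applying \eqref{rewritten} at $a$ to all cocharacters of $G$, we see that $H^*(i_*M\otimes^{\mathbf L}\C(a))$ is a sum of summands of $\Omega$.

Since $A$ is smooth, $M$ is represented by a bounded equivariant dg module over the Koszul algebra whose terms are finite projective $\Oh_A$-modules. Since $G$ is reductive, after shrinking the underlying complex of $\Oh_A$-modules splits as
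\[ M'\oplus\mathrm{cone}(\mathrm{id}_Q), \]
where $M'$ has terms $\Oh_A\otimes H^k(i_*M\otimes^{\mathbf L}\C(a))$. In $\kappa(M)$, consider the component of $d$ from $Q[1]\otimes\Sym(W[-2])$ to $Q\otimes\Sym(W[-2])$. It is the identity plus an operator that lowers the degree in the bounded complex $Q$, so it is invertible. Therefore $Q[1]\otimes\Sym(W[-2])$ and its image under $d$ span a contractible subfactorization. The quotient has underlying sheaf $M'\otimes\Sym(W[-2])$, so it is an $\Omega$-factorization.
\end{proof}

\section{Proof of the window theorem}
We now glue the local statements. Below, the \v Cech nerve of a cover is taken with its face maps only. Its terms are saturated and its face maps are smooth.

\begin{proof}[Proof of Theorem \ref{general}]
We begin with full faithfulness. Let $M,N\in\Win(\fV)$. For a saturated stack $\fV'$ smooth over $\fV$, put
\[ \mathcal C(\fV')=\mathrm{fib}\big(\RHom_{\fV'}(M,N)\to\RHom_{\fV'_\pm}(M,N)\big). \]
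We claim that $\mathcal C(\fV')=0$ for all $\fV'$. The assignment $\mathcal C$ satisfies smooth descent, so we may assume that $\fV$ is quasi-compact. Then $M$ and $N$ are bounded, and there is an $i$ such that $H^{<i}\mathcal C(\fV')=0$ for all $\fV'$.

Given $\fV'$, Proposition \ref{local}(ii) provides a cover by charts $\fU_\alpha$ with $\mathcal C(\fU_\alpha)=0$. Since $H^{<i}\mathcal C$ vanishes on every term of the \v Cech nerve, the descent spectral sequence gives an injection
\[ H^i\mathcal C(\fV')\hookrightarrow\prod_\alpha H^i\mathcal C(\fU_\alpha)=0. \]
The claim follows by induction on $i$.

For essential surjectivity, let $N\in D^b(\fV_\pm)$, and cover $\fV$ by charts $\fU_\alpha$. By Proposition \ref{local}(i), the pullbacks of $N$ extend to objects $M_\alpha\in\Win(\fU_\alpha)$. Their pullbacks to the terms of the \v Cech nerve lie in the windows, on which restriction is fully faithful. So the descent datum of $N$ lifts to a descent datum for the $M_\alpha$. It defines an object of $D^b(\fV)$ extending $N$, and this object lies in $\Win(\fV)$ by Lemma \ref{weights}.

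The equivalence is the identity over $\fV_+\cap\fV_-$ by construction, and it commutes with smooth pullback because the windows are preserved. Thus preservation of perfect complexes can be checked on a chart. There $G$ acts on $Z_\pm$ with finite stabilizers, since $\pm\theta$ lies on no hyperplane spanned by weights \cite[Proposition 2.1]{HLS}. On such a stack, $M$ is perfect if and only if $\RHom(M,N)$ is bounded for all $N\in D^b$, as one sees by testing against residual gerbes. Any equivalence preserves this property.
\end{proof}

\section{The vertical wall}
In this section we show that the vertical wall is crepant and deduce Theorem \ref{mainA}.

\subsection{The stack on the wall}
Let $\sA$ consist of the complexes $E$ with cohomology in degrees $0$ and $1$ such that $\sH^1(E)$ is $0$-dimensional and $\sH^0(E)$ has no nonzero $0$-dimensional subsheaf. This is a tilt of $\mathrm{Coh}(X)$, and $\sA\otimes K=\sA$. Put
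\begin{align*}
\sS&=\{T[-1]\mid T\text{ is a $0$-dimensional sheaf}\},\\
\fP(v)&=\{E\in\sA\text{ of class }v\mid\sH^0(E)\text{ is torsion-free}\}.
\end{align*}
Write $\mathbb D=R\mathcal Hom(-,\Oh_X)$.

\begin{prop}\label{vertical}
The pair $(\fP(v),\sS)$ is a crepant wall. We have $\fP(v)_+=\fT(v)$, and $\mathbb D$ induces an isomorphism $\fP(v)_-\cong\fT(v^\vee)$.
\end{prop}
\begin{proof}
We claim that a complex of class $v$ lies in $\fP(v)$ if and only if it has Tor-amplitude in $[-1,1]$ and is a vector bundle in degree $0$ outside a finite set. Necessity holds because torsion-free sheaves have amplitude in $[-1,0]$ and objects of $\sS$ have amplitude in $[-1,1]$. Conversely, represent such a complex by bundles $P^{-1}\to P^0\to P^1$. The first map is injective. Its cokernel has projective dimension at most $1$ and is locally free outside a finite set, so it is torsion-free. It contains $\sH^0$, and the claim follows.

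Both conditions are open in families and invariant under $\mathbb D$. So $\fP(v)$ is open, and $\mathbb D$ identifies it with $\fP(v^\vee)$. Since $\mathbb D(\Oh_p[-1])=\Oh_p[-1]$, duality preserves $\sS$ and exchanges the two sides. Clearly $\Hom(E,\sS)=0$ if and only if $\sH^1(E)=0$. This proves the second assertion.

The long exact cohomology sequence shows that $\sS$ is closed under subobjects, quotients and extensions in $\sA$. This gives (W1), with $\deg=-\chi$, and the first part of (W2). A summand of rank $0$ of an object of $\fP(v)$ has $\sH^0=0$, which gives the second part. In an elementary sequence, $E'\oplus E''$ lies in $\sA$ and agrees with $E$ outside a finite set, which gives (W3).

For a family $\sE$ over a scheme of finite type, the elementary sequences with $E''\in\sS$ are parameterized by the relative Quot scheme of nonzero quotients of $\sH^1(\sE)$. The lengths are bounded, so this scheme is proper. Duality exchanges the two types of elementary sequences, and (W4) follows.
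\end{proof}

Fix a polarization $H$, and let $\si$ lie on the vertical wall for $v$. By \cite[Section 2.3]{Taj}, the stack $\fM^\si(v)$ of $\si$-semistable objects is the open substack of $\fP(v)$ where $\sH^0(E)$ is $\mu$-semistable. This condition depends only on $E$ outside a finite set, so $\fM^\si(v)$ is saturated. Its two sides are $\fM^\mu(v)$ and $\mathbb D\fM^\mu(v^\vee)$.

If $r$ and $H\cdot c_1(v)$ are coprime, every object of $\fM^\si(v)$ has exactly one stable factor of positive rank. The two sides are then the stacks of stable objects in the two chambers adjacent to the wall. They are $\Gm$-gerbes over the derived Gieseker schemes $M(v)$ and $M(v^\vee)$.

\begin{thm}\label{duality}
For every class $v$ of positive rank there are equivalences
\[ D^b(\fT(v))\simeq D^b(\fT(v^\vee)),\qquad D^b(\fM^\mu(v))\simeq D^b(\fM^\mu(v^\vee)). \]
They are compatible with restriction, preserve perfect complexes, and are induced by $E\mapsto E^\vee$ over the locus of vector bundles. If $r$ and $H\cdot c_1(v)$ are coprime, then $D^b(M(v))\simeq D^b(M(v^\vee))$. The same statements hold with determinants fixed to be $L$ and $L^{-1}$.
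\end{thm}
\begin{proof}
Apply Theorem \ref{general} to $\fP(v)$ and $\fM^\si(v)$, noting that the vector bundles lie on both sides. For the Gieseker schemes, decompose the categories according to the weight of the scalar automorphisms. The window is closed under direct summands and restriction preserves weights, while $\mathbb D$ changes their sign. So the equivalence matches the parts of weight $0$, which are $D^b(M(v))$ and $D^b(M(v^\vee))$.
\end{proof}

\begin{rmk}
If $u\in K(X)$ has rank $0$, then every $G_E$ acts trivially on $\det R\Gamma(X,E\otimes u)$. Hence the corresponding determinantal line bundle preserves the window, and the equivalences commute with tensoring by it. This applies to the line bundle that polarizes $M^\si(v)$ in \cite{Taj}.

Also, the Grothendieck group of coherent sheaves does not see the derived structure. So in the coprime case the classical Gieseker schemes have isomorphic groups $G_0$, whatever their dimensions.
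\end{rmk}

\subsection{The surgery}
We now describe the birational map underlying the equivalence. Assume that $r\ge3$ is coprime to $H\cdot c_1(v)$, and fix the determinant. Put $M_+=M(v)$ and $M_-=M(v^\vee)$, and let $\pi_\pm$ be the maps from their classical truncations to the good moduli space $M^\si(v)$.

\begin{prop}\label{flop}
For sufficiently large discriminant, $M_\pm$ are normal projective varieties with trivial derived structure, and $E\mapsto E^\vee$ is a flop over $M^\si(v)$. That is, it is an isomorphism in codimension $1$, the canonical bundles are pulled back from one line bundle on $M^\si(v)$, and some $\pi_+$-ample line bundle corresponds to the inverse of a $\pi_-$-ample one.
\end{prop}
\begin{proof}
For large discriminant, the classical moduli spaces are irreducible, normal, local complete intersections of the expected dimension \cite[Chapter 9]{HuL}. A quasi-smooth derived scheme of the expected dimension is classical.

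The sheaves whose double dual has colength $l$ form a locus of dimension at most $\dim M(v+l[\Oh_p])+(r+1)l$, by \cite[Theorem 6.A.1]{HuL}. The expected dimension of $M(v+l[\Oh_p])$ is $\dim M(v)-2rl$. It is exceeded for only finitely many discriminants, and these occur only for large $l$. So the complement of the locus of bundles has codimension at least $r-1\ge2$, on both sides.

The canonical bundles are the restrictions of $\det\RHom(\sE,\sE)$ from $\fM^\si(v)$. At a closed point the automorphism group is generated by the scalars and $G_E$. The scalars act trivially on this line. A cocharacter of $G_E$ acts with weight $\sum_{w,w'}(w'-w)\chi(E_w,E_{w'})$, which is $0$ by symmetry. So the line bundle descends to $M^\si(v)$ by \cite[Theorem 10.3]{Alp}.

Finally, let $u=-r[\Oh_X]+\chi(v)[\Oh_x]$. The line bundle $\mathcal L=\det R\Gamma(X,\sE\otimes u)$ has scalar weight $0$, so it descends to $M_\pm$. A fiber of $\pi_+$ is the bijective image of a scheme of quotients $F\to T$, where $F$ is a fixed stable bundle and $T$ has a fixed zero-cycle. Since $[E]=[F]-[T]$, the pullback of $\mathcal L$ to this scheme is numerically $(\det H^0(T))^r$, which is ample by Grothendieck's embedding. On a fiber of $\pi_-$ we have $[E]=[F]-[\mathbb DT]$ for a quotient $F^\vee\to T$. Since $R\Gamma(\mathbb DT)=H^0(T\otimes K)^\vee[-2]$, the pullback of $\mathcal L$ is numerically $(\det H^0(T))^{-r}$.
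\end{proof}

\section{The McKay correspondence in higher rank}\label{sec:mckay}
In this section we prove Theorem \ref{mainB} by crossing a sequence of crepant walls. The determinant is not fixed.

Let $p\colon X\to\overline X$ be the minimal resolution of a projective surface with Du Val singularities, and let $X^\circ$ be the complement of the exceptional locus. Fix a very ample divisor $\overline H$ on $\overline X$ and an ample divisor $H$ on $X$. We call a sheaf $T$ on $X$ \textbf{contracted} if its support has finite image in $\overline X$. This is the numerical condition $\rk T=c_1(T)\cdot p^*\overline H=0$. Put $\deg T=c_1(T)\cdot H$, and define the slope of $T$ to be $\chi(T)/\deg T$, or $+\infty$ if $T$ is $0$-dimensional.

The bundle $K$ is trivial near the exceptional locus. So for a contracted sheaf $T$ with $c_1(T)=D$ and any class $u$, Riemann--Roch gives
\begin{equation}\label{RR}
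\chi(u-[T],u-[T])=\chi(u,u)-D^2+2c_1(u)\cdot D-2\rk(u)\chi(T).
\end{equation}
The form $-D^2$ is positive definite on exceptional divisors.

\subsection{A sequence of walls}
For a real number $t$, let $\sS_t$ be the category of semistable contracted sheaves of slope $t$. Let $\fP_t$ consist of the coherent sheaves $E$ of class $v$ such that
\begin{enumerate}[(1)]
\item $E$ is locally free along some smooth curve $\Gamma\in|\overline H|$ contained in $X^\circ$,
\item every nonzero contracted subsheaf of $E$ has slope at most $t$, and
\item every nonzero contracted quotient of $E$ has slope at least $t$.
\end{enumerate}
This definition is modeled on Yoshioka's $\la$-stability \cite{Yos}. By (1) and (2), such a sheaf is torsion-free on $X^\circ$.

\begin{lem}\label{ADEwall}
The pair $(\fP_t,\sS_t)$ is a crepant wall in $\sA=\mathrm{Coh}(X)$. Its side $\fP_{t,+}$ is defined by strict inequality in (3), and $\fP_{t,-}$ by strict inequality in (2).
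\end{lem}
\begin{proof}
Let $E$ range over a bounded family. We first show that its contracted subsheaves of slope at least $t$, and its contracted quotients of slope at most $t$, have finitely many Hilbert polynomials. A subsheaf has degree bounded by that of the torsion of $E$, and $\chi\le h^0(E)$, which settles this case.

For a quotient $Q$, choose $k$ and $m$ depending only on the family, with surjections $\Oh^k\to E(mH)\to Q(mH)$. Let $F$ be the kernel of the composite. It is torsion-free and equals $\Oh^k$ away from finitely many points of $\overline X$. Hence
\[ \chi(F,F)\le\dim\Hom(F,F)+\dim\Hom(F,F\otimes K)\le k^2(1+p_g). \]
By \eqref{RR}, with $D=c_1(Q)$, we get
\[ -D^2-k^2h^1(\Oh_X)\le2k\,\chi(Q(mH))\le2k(t+m)\,H\cdot D. \]
This bounds first $D$ and then $\chi(Q)$.

Condition (1) is open. Properness of Quot schemes now shows that (2) and (3) are open. For $E\in\fP_t$, a contracted subsheaf or quotient of slope exactly $t$ is automatically semistable. This gives the description of the sides and the second part of (W2). It also identifies the elementary sequences with a finite union of components of relative Quot schemes, which gives (W4).

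Condition (W1) is clear. A nonzero image of a map between $E$ and an object of $\sS_t$ has slope both at least $t$ and at most $t$, which gives the first part of (W2). For (W3), suppose that $E''\in\sS_t$. A contracted quotient $Q$ of $E'$ yields a quotient of $E$ that is an extension of $E''$ by $Q$, so $Q$ has slope at least $t$. Thus $E'\oplus E''$ satisfies (1)--(3). The case $E'\in\sS_t$ is symmetric.
\end{proof}

Since $\fT(v)$ is not quasi-compact, there may be infinitely many walls to cross. For $N\ge0$, let $\fP_t^N\subset\fP_t$ be the open substack where the curve in (1) can be chosen so that the Harder--Narasimhan slopes of $E|_\Gamma$ differ by at most $N$. Define $\fT^N\subset\fT(v)$ in the same way. These substacks exhaust $\fP_t$ and $\fT(v)$. The condition depends only on $E|_{X^\circ}$, so $\fP^N_t$ is saturated.

\begin{lem}\label{finitewalls}
For each $N$ there are numbers $t_1<\dots<t_m=0$ such that
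\[ \fT^N=\fP^N_{t_1,-},\qquad \fP^N_{t_k,+}=\fP^N_{t_{k+1},-}, \]
and such that $\fP^N_{t,+}=\fP^N_t=\fP^N_{t,-}$ for all other $t\le0$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the set of $t\le0$ for which some point of $\fP_t^N$ admits an elementary sequence. For $t\in\Sigma$ there is a polystable point $F\oplus T\in\fP^N_t$ with $0\ne T\in\sS_t$ and $\Hom(F,\sS_t)=0$.

Let $L$ be $\Oh_X$ or $K$. A nonzero map $F\to F\otimes L$ vanishing on $X^\circ$ would have a contracted image of slope both greater than $t$ and at most $t$. So such maps are determined on $X^\circ$. Filtering by the order of vanishing along $\Gamma$ gives
\[ \dim\Hom(F,F\otimes L)\le\sum_{k\ge0}h^0\big(\Gamma,\mathcal End(F|_\Gamma)\otimes L(-k\overline H)\big). \]
The right side is bounded in terms of $N$ and $r$, so $\chi(F,F)$ is bounded above. Since $\chi(T)\le0$, equation \eqref{RR} with $u=v$ leaves finitely many possibilities for $c_1(T)$ and $\chi(T)$. Hence $\Sigma$ is finite. Let $t_1,\dots,t_m$ enumerate $\Sigma\cup\{0\}$.

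Let $E\in\fP_t^N$ for some $t\le0$. Let $t'(E)$ be the largest slope of a contracted subsheaf, or $-\infty$ if $E$ is torsion-free. Let $t''(E)$ be the smallest slope of a contracted quotient. These exist by the boundedness in the proof of Lemma \ref{ADEwall}, which also shows that every point of $\fT^N$ lies in $\fP^N_t$ for $t\ll0$. The sheaf $E$ lies in $\fP^N_t$ exactly for $t'(E)\le t\le t''(E)$, and any endpoint of this interval in $(-\infty,0]$ belongs to $\Sigma$. The stated equalities follow.
\end{proof}

\begin{prop}\label{chain}
There are equivalences $D^b(\fT(v))\simeq D^b(\fP_{0,-})\simeq D^b(\fP_{0,+})$.
\end{prop}
\begin{proof}
For each $N$, compose the equivalences of Theorem \ref{general} at $t_1,\dots,t_{m-1}$ to get $D^b(\fT^N)\simeq D^b(\fP^N_{0,-})$. These equivalences are compatible as $N$ grows, since each commutes with restriction and each additional wall acts as the identity on the smaller substack. Pass to the limit over $N$. The second equivalence is Theorem \ref{general} at $t=0$.
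\end{proof}

\subsection{Sheaves on the orbifold}
Let $\sT_{>0}$ be the category of sheaves supported on the exceptional locus whose Harder--Narasimhan slopes are all positive, and define $\sT_{\le0}$, $\sT_{\ge0}$ and $\sT_{<0}$ similarly. The tilts
\[ \sB_+=\langle\sT_{\le0}[1],\sT_{>0}\rangle,\qquad \sB_-=\langle\sT_{<0}[1],\sT_{\ge0}\rangle \]
are hearts of bounded t-structures on the category of complexes supported on the exceptional locus.

\begin{lem}\label{recognize}
Let $E\in D^b(X)$ have class $v$ and restrict to a torsion-free sheaf on $X^\circ$. Then $E\in\fP_{0,\pm}$ if and only if $\Ext^i(E,\sB_\pm)=0$ for $i\ne0,1$.
\end{lem}
\begin{proof}
We treat the sign $+$. By Serre duality, the condition says that $\Ext^{<0}(E,\sB_+)=0$ and $\Ext^{\le0}(\sB_+,E)=0$. Equivalently, $\Ext^{<0}(E,T)=\Ext^{<0}(T,E)=0$ for all sheaves $T$ supported on the exceptional locus, and
\[ \Hom(E,\sT_{\le0})=0,\qquad \Hom(\sT_{>0},E)=0. \]
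The first two conditions say that $E$ is a sheaf. The last two say that $E$ satisfies (3) strictly and satisfies (2).
\end{proof}

Let $\mathcal X\to\overline X$ be the smooth orbifold with coarse space $\overline X$ and trivial stabilizers over the smooth locus. We recall the McKay correspondence \cite{KV}, in the global form of \cite{CT}. There is a Fourier--Mukai equivalence $\Psi\colon D^b(X)\to D^b(\mathcal X)$ over $\overline X$, which is the identity on $X^\circ$. At a singular point with exceptional curves $C_i$ and fundamental cycle $C_0$, it takes $\Oh_{C_0}$ and the $\Oh_{C_i}(-1)[1]$ to the simple sheaves on the residual gerbe.

\begin{thm}\label{mckay}
Let $v$ be a class of positive rank.
\begin{enumerate}[(a)]
\item There is an equivalence $D^b(\fT_X(v))\simeq D^b(\fT_{\mathcal X}(\Psi v))$.
\item For every $(-2)$-curve $C$ on a smooth, projective surface, there is an equivalence $D^b(\fT(v))\simeq D^b(\fT(s_Cv))$.
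\end{enumerate}
\end{thm}
\begin{proof}
(a) Every nonzero quotient of $\Oh_{C_0}$ has $H^1=0$ and $H^0\ne0$, so $\Oh_{C_0}\in\sT_{>0}$. The sheaves $\Oh_{C_i}(-1)$ are stable of slope $0$. Thus $\Psi^{-1}$ maps the sheaves supported at the stacky points into $\sB_+$. Nested hearts of bounded t-structures coincide, so it maps them onto $\sB_+$.

A complex on $\mathcal X$ that is a torsion-free sheaf on $X^\circ$ is a torsion-free sheaf everywhere if and only if it has Tor-amplitude in $[-1,0]$ at the stacky points. This means that its $\Ext^i$ to the simple sheaves there vanishes for $i\ne0,1$. By Lemma \ref{recognize}, the isomorphism of derived moduli stacks induced by $\Psi$ therefore takes $\fP_{0,+}$ to $\fT_{\mathcal X}(\Psi v)$. Now apply Proposition \ref{chain}.

(b) Let $p$ be the contraction of $C$, whose target is projective. The spherical twist in $\Oh_C(-1)$ is the identity on $X^\circ$ and acts on classes by $s_C$. It sends the simple objects $\Oh_C$ and $\Oh_C(-1)[1]$ of $\sB_+$ to $\Oh_C(-2)[1]$ and $\Oh_C(-1)$. These lie in $\sB_-$, so the twist takes $\sB_+$ to $\sB_-$. By Lemma \ref{recognize}, it identifies $\fP_{0,+}$ for the class $v$ with $\fP_{0,-}$ for the class $s_Cv$. Apply Proposition \ref{chain} to both classes.
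\end{proof}

\begin{rmk}
By Flenner's theorem \cite[Theorem 7.1.1]{HuL}, $\mu$-semistability with respect to $\overline H$ amounts to restricting to a semistable bundle on some smooth curve in some $|k\overline H|$ inside $X^\circ$. This condition defines a saturated open substack of every $\fP_t$. So both parts of Theorem \ref{mckay} also hold for the stacks of $\mu$-semistable sheaves with respect to a polarization of $\overline X$.
\end{rmk}

\end{document}
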